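\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Gf}{\mathbf{G}}
\newcommand{\Hf}{\mathbf{H}}
\newcommand{\Kf}{\mathbf{K}}
\newcommand{\ev}{\mathbf{ev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dint}{d_{\mathrm{I}}}
\newcommand{\dhat}{\widehat{d}_{\mathrm{I}}}
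\newcommand{\dep}{\operatorname{dep}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{^{\downarrow}}

\title{Interleaving around Holes:\\ Optimal Quasi-Geodesics between Poset Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, M\'emoli and Stefanou proved that the interleaving distance $\dint$ between poset maps $\PP\to\QQ$ is geodesic whenever $\QQ$ is a complete lattice. We remove the hypothesis on $\QQ$ and determine how much longer than $\dint$ a path may then have to be.

(1) The distance $\dint$ is geodesic for every poset $\PP$ with a flow if and only if any two elements of $\QQ$ with a common upper bound have a meet. (2) If the missing meets of $\QQ$ are nested at most $k$ deep, then the intrinsic metric of $\dint$ is at most $(\sqrt{6k}+3)\,\dint$. This factor is optimal up to an additive constant. (3) For $\PP=\R$, the factor $3$ works for every target poset, and even every target category, and it is optimal. (4) For $\PP=\R^n$ with $n\geq2$, the worst factor over targets of height $h$ has order $\sqrt h$, and for infinite targets two maps at finite distance need not be joined by any path.
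\end{abstract}

\section{Introduction}

\paragraph{Interleaving distances and geodesics.}
The interleaving distance $\dint$ was introduced for comparing $\R$-indexed persistence modules \cite{CCGGO}. It has since been extended to functors on any poset with a flow \cite{BdSS,dSMS}. One of its basic properties is the \emph{interpolation lemma}: two $\eps$-interleaved persistence modules are joined by a path of length at most $\eps$ \cite{CCGGO,CdSGO}. The original proof of algebraic stability proceeds along such a path.

\paragraph{Geodesics between poset maps.}
Simplicial filtrations, hierarchical clusterings and rank functions are all \emph{poset maps}, i.e.~order-preserving maps $\PP\to\QQ$. Kim, M\'emoli and Stefanou \cite{KMS} decomposed the interleaving distance between poset maps into distances between upper sets of $\PP$. By joining geodesics between these parts, they proved that $\dint$ is geodesic whenever $\QQ$ is a complete lattice \cite[Thm.~3.13]{KMS}. For other targets they suggest passing to the Dedekind--MacNeille completion, but the resulting path need not take its values in $\QQ$. We ask which targets admit geodesics, and how long the paths that stay in $\QQ$ must be for the remaining ones.

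\paragraph{Other related work.}
Bubenik, de Silva and Nanda \cite{BdSN} obtained interpolation in complete or cocomplete target categories from Kan extensions, and pointed out that it can fail in general. Scoccola \cite[Sec.~4.5]{Scoccola} gave sufficient conditions, in terms of pullbacks, for an interleaving distance to be intrinsic or geodesic. Haettel \cite{Haettel} showed that conditionally complete lattices with a suitable $\R$-action are injective metric spaces. These results give sufficient conditions, and each assumes that certain limits or colimits exist in the target.

Intrinsic metrics have also been studied on particular spaces of modules. The interleaving distance is intrinsic on finitely presented multiparameter modules \cite{Vipond}. On rectangle-decomposable modules its intrinsic metric is the bottleneck distance \cite{AliNeedham}, and the same is true of the erosion distance on persistence diagrams \cite{AyhanNeedham}. The latter result answers a question from \cite{KMS}. We know of no earlier necessary and sufficient condition on the target, and of no earlier bound for targets without limits.

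\paragraph{Our contributions.}
Let $\dhat$ be the intrinsic metric of $\dint$. Let $\kappa(\PP,\QQ)$ be the best constant in the inequality $\dhat\leq\kappa\cdot\dint$ for maps $\PP\to\QQ$, and let $\kappa(\QQ)$ be its supremum over all posets $\PP$ with a flow. The \emph{hole depth} $\dep(\QQ)$ measures how deeply the missing meets of $\QQ$ are nested (Defn.~\ref{def:depth}). It vanishes for all lattices and never exceeds the height of $\QQ$.

\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item\label{c1} We show that $\dint$ is geodesic for all $\PP$ exactly when $\dep(\QQ)=0$. In every other case $\kappa(\QQ)\geq2$ (Thm.~\ref{thm:criterion}).
\item\label{c2} Our main result (Thm.~\ref{thm:main}) is that, for every $k\geq0$,
\[
\sqrt{6k+1}-2\ \leq\ \sup_{\dep(\QQ)\leq k}\kappa(\QQ)\ \leq\ \sqrt{6k}+3 .
\]
More precisely, the supremum \emph{equals} the optimal duration $T_k$ of an explicit scheduling problem for $k+1$ points in a planar strip. We have $T_0=1$ and $T_1=2$.
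\item We show that $\dint$ is intrinsic on maps $\R^n\to\QQ$ exactly when all intervals of $\QQ$ have the Riesz interpolation property (Thm.~\ref{thm:Rn}).
\item We show that $\dhat\leq3\dint$ for functors from $\R$ to an arbitrary category, and that $3$ is optimal already among posets (Thm.~\ref{thm:one}).
\item We show that no such absolute constant exists for two or more parameters. The square-root growth in item \ref{c2} already occurs for $\PP=\R^2$ (Thm.~\ref{thm:two}).
\end{enumerate}

The sufficiency in item \ref{c1} is an instance of interpolation by pullbacks as in \cite{Scoccola}, and its formula is the one used for upper sets in \cite[Prop.~3.12]{KMS}, following \cite{Serra}. What is new in that item is the necessity. The path in Thm.~\ref{thm:one} is a continuous version of the even--odd discretization in the weak stability theorem of \cite{CCGGO}; see also \cite{LS}.

\paragraph{Organization.}
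Sec.~\ref{sec:prelim} sets up distortion, holes and schedules. Items \ref{c1} and \ref{c2} are proved in Sec.~\ref{sec:main}, and the items concerning $\R^n$ in Sec.~\ref{sec:euclid}. Sec.~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We recall interleavings (Sec.~\ref{sec:flows}) and then introduce holes (Sec.~\ref{sec:holes}) and schedules (Sec.~\ref{sec:schedules}).

\subsection{Flows, interleavings, and distortion}\label{sec:flows}

The set $[\PP,\QQ]$ of poset maps $\PP\to\QQ$ is ordered pointwise. The \textbf{height} of a poset is the supremum of the lengths $h$ of its chains $q_0<\dots<q_h$. We write $\med(x,y,z)$ for the median of three real numbers.

\begin{definition}[\cite{BdSS,dSMS,KMS}]
A \textbf{flow} on $\PP$ is a family of poset maps $\Omega_\eps:\PP\to\PP$, $\eps\geq0$, such that $\Omega_0$ is the identity, $\Omega_s\Omega_t=\Omega_{s+t}$, and $\Omega_s\leq\Omega_t$ for $s\leq t$. Two maps $\Ff,\Gf\in[\PP,\QQ]$ are \textbf{$\eps$-interleaved} if $\Ff\leq\Gf\Omega_\eps$ and $\Gf\leq\Ff\Omega_\eps$. The infimum of such $\eps$ is the \textbf{interleaving distance} $\dint(\Ff,\Gf)\in[0,\infty]$.
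\end{definition}

Thus $\Ff$ and $\Gf$ are $\eps$-interleaved for every $\eps>\dint(\Ff,\Gf)$. The poset $\R^n$ always carries the product order and the flow $x\mapsto x+\eps\one$, where $\one=(1,\dots,1)$.

\begin{definition}
A \textbf{path of duration $L$} from $\Ff$ to $\Gf$ is a family $(\Hf_t)_{t\in[0,L]}$ in $[\PP,\QQ]$ with $\Hf_0=\Ff$, $\Hf_L=\Gf$ and $\dint(\Hf_s,\Hf_t)\leq|s-t|$. The infimum of all such $L$ is denoted by $\dhat(\Ff,\Gf)$. The \textbf{distortion} $\kappa(\PP,\QQ)$ is the least $C\in[1,\infty]$ such that $\dhat(\Ff,\Gf)\leq C\,\dint(\Ff,\Gf)$ whenever $0<\dint(\Ff,\Gf)<\infty$. We let $\kappa(\QQ)$ be the supremum of $\kappa(\PP,\QQ)$ over all posets $\PP$ with a flow.
\end{definition}

Parametrization by arc length shows that $\dhat$ is the usual intrinsic metric of $\dint$. The distance $\dint$ is \textbf{geodesic} if any two maps at distance $\rho\in(0,\infty)$ are joined by a path of duration $\rho$. A path can always be prolonged by resting at its endpoint.

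\begin{remark}\label{rem:scale}
Replacing $\Omega_\eps$ by $\Omega_{\rho\eps}$ divides $\dint$ and $\dhat$ by $\rho$. On $\R^n$ a dilation has the same effect. Hence, to prove $\dhat\leq C\dint$ for all $\PP$, or for $\PP=\R^n$, it suffices to show that $\dhat\leq C$ for $1$-interleaved pairs.
\end{remark}

Let $\E:=\R\times\{0,1\}$, with $(s,c)\leq(s',c')$ if and only if $s+|c-c'|\leq s'$. We call $c$ the \textbf{color} of $(s,c)$. Let $\E_+\subset\E$ be the subposet where $s\geq0$.

\begin{example}[The test pair]\label{ex:test}
Given $\QQ$, equip $\PP_\QQ:=[\E_+,\QQ]$ with the flow $(\Omega_\eps p)(s,c):=p(s+\eps,c)$. The evaluations $\ev_c(p):=p(0,c)$, $c=0,1$, are $1$-interleaved poset maps $\PP_\QQ\to\QQ$. The constant map $\underline q\in\PP_\QQ$ with value $q$ is fixed by the flow. Therefore
\begin{equation}\label{eq:const}
\Hf(\underline q)=q\qquad\text{for every $\Hf$ at finite distance from $\ev_0$.}
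\end{equation}
\end{example}

\subsection{Holes of a poset}\label{sec:holes}

For $q\in\QQ$ let $q\dn:=\{x\in\QQ:x\leq q\}$. Sets of this form are called \textbf{principal}. Let $\Lambda(\QQ)$ be the collection of all sets $x\dn\cap y\dn$, where $x,y\in\QQ$ have a common upper bound. Such a set is principal exactly when the meet $x\wedge y$ exists.

\begin{definition}\label{def:depth}
A \textbf{hole} of $\QQ$ is a non-principal (possibly empty) member of $\Lambda(\QQ)$. A \textbf{tower} of size $k$ is a sequence of holes $Z_1,\dots,Z_k$ for which there are $q_1,\dots,q_{k-1}\in\QQ$ with
\[Z_1\subset q_1\dn\subset Z_2\subset\dots\subset q_{k-1}\dn\subset Z_k .\]
The \textbf{hole depth} $\dep(\QQ)$ is the supremum of the sizes of towers. It is $0$ if there are no holes.
\end{definition}

\begin{remark}\label{rem:height}
All inclusions in a tower are strict, so its holes are distinct. Moreover, $Z_k=x\dn\cap y\dn$ for incomparable $x,y$ with an upper bound $z$, and $q_1<\dots<q_{k-1}<x<z$ is a chain of length $k$. So $\dep(\QQ)$ is at most the height of $\QQ$.
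\end{remark}

\subsection{Tracks and schedules}\label{sec:schedules}

Consider the strip $S:=\{(a,b)\in\R_{\geq0}^2:|a-b|\leq1\}$ with the product order. Its \textbf{edge points} are $(s,s+1)$ and $(s+1,s)$ for $s\geq0$. For points of $S$ we write
\[(a,b)\prec(a',b')\quad\text{if}\quad b'\geq a+1\ \text{ or }\ a'\geq b+1 .\]
In that case there is an edge point $e$ with $(a,b)\leq e\leq(a',b')$. Indeed, we can take $e=(a,a+1)$ under the first inequality and $e=(b+1,b)$ under the second.

\begin{definition}
A \textbf{track} of duration $L$ is a map $\tau=(a,b):[0,L]\to S$ with $1$-Lipschitz coordinates, $\tau(0)=(0,1)$ and $\tau(L)=(1,0)$. We write $\tau\prec\tau'$ if $\tau(t)\prec\tau'(t)$ for all $t$. A \textbf{$k$-schedule} is a sequence $\tau_0\prec\dots\prec\tau_k$ of tracks of a common duration. Let $T_k$ be the infimum of the durations of $k$-schedules.
\end{definition}

\begin{example}\label{ex:small}
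Clearly $T_0=1$. Moving at unit speed along the polygonal lines $(0,1),(0,0),(1,0)$ and $(0,1),(1,1),(1,0)$ gives a $1$-schedule, so $T_1\leq2$.
\end{example}

\section{Interleaving around holes and geodesicity}\label{sec:main}

We first characterize the targets that admit geodesics (Sec.~\ref{sec:criterion}). We then show that paths for general targets correspond to schedules (Sec.~\ref{sec:optimal}), and we estimate the duration of an optimal schedule (Sec.~\ref{sec:duration}).

\subsection{A criterion for geodesicity}\label{sec:criterion}

\begin{theorem}[Geodesicity]\label{thm:criterion}
For any poset $\QQ$, the following are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For every poset $\PP$ with a flow, $\dint$ is geodesic on $[\PP,\QQ]$.
\item $\kappa(\QQ)<2$.
\item Any two elements of $\QQ$ with a common upper bound have a meet, i.e.~$\dep(\QQ)=0$.
\end{enumerate}
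\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is immediate.

(ii)$\Rightarrow$(iii): We have $\dhat(\ev_0,\ev_1)<2$. So the midpoint $\Hf$ of a suitable path is $\eps$-interleaved with both $\ev_0$ and $\ev_1$ for some $\eps<1$. Let $x,y\leq z$ in $\QQ$. Define $p\in\PP_\QQ$ to be $x$ on $[0,1)\times\{0\}$, $y$ on $[0,1)\times\{1\}$, and $z$ elsewhere. Then $\Hf(p)\leq p(\eps,0)=x$ and $\Hf(p)\leq p(\eps,1)=y$. If $q\leq x,y$, then $\underline q\leq p$, and so $q\leq\Hf(p)$ by (\ref{eq:const}). Hence $\Hf(p)=x\wedge y$.

(iii)$\Rightarrow$(i): After rescaling, let $\dint(\Ff,\Gf)=1$. For $t\in[0,1]$, the maps $\Ff\Omega_t$ and $\Gf\Omega_{1-t}$ lie below $\Ff\Omega_3$. So their pointwise meet $\Hf_t:=\Ff\Omega_t\wedge\Gf\Omega_{1-t}$ exists. It is a poset map, and $\Hf_s\leq\Hf_t\Omega_{|s-t|}$. For every $\delta>0$ we have $\Hf_0\leq\Ff\leq\Ff\Omega_\delta\wedge\Gf\Omega_{1+\delta}=\Hf_0\Omega_\delta$. Thus $\dint(\Hf_0,\Ff)=0$, and likewise $\dint(\Hf_1,\Gf)=0$. Replacing $\Hf_0$ and $\Hf_1$ by $\Ff$ and $\Gf$ gives a path of duration $1$.
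\end{proof}

\subsection{Optimal distortion for general targets}\label{sec:optimal}

\begin{theorem}[Interleaving around holes]\label{thm:main}
For every integer $k\geq0$,
\[\sup_{\dep(\QQ)\leq k}\kappa(\QQ)=T_k\qquad\text{and}\qquad\sqrt{6k+1}-2\leq T_k\leq\sqrt{6k}+3 .\]
The supremum does not change if it is restricted to finite posets with a least element.
\end{theorem}

The equality follows from Props.~\ref{prop:upper} and \ref{prop:lower}, and the two estimates are Props.~\ref{prop:construct} and \ref{prop:area}. Together with Thm.~\ref{thm:criterion}, Ex.~\ref{ex:small} and Rmk.~\ref{rem:height}, the theorem gives:

\begin{corollary}\label{cor:height}
Every poset of hole depth $1$ has $\kappa(\QQ)=T_1=2$. Every poset of finite height $h$ has $\kappa(\QQ)\leq\sqrt{6h}+3$.
\end{corollary}

\paragraph{From schedules to paths.}
A point $(a,b)\in S$ names the would-be meet of $\Ff\Omega_a$ and $\Gf\Omega_b$, which may be a hole. A schedule offers $k+1$ such candidates at each time. We choose among them by a least fixed point rule in the manner of Knaster and Tarski \cite{Tarski}. This rule is monotone and never selects a hole.

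\begin{proposition}\label{prop:upper}
If $\dep(\QQ)\leq k$, then $\kappa(\QQ)\leq T_k$.
\end{proposition}

\begin{proof}
For $W\in\Lambda(\QQ)$, let $r(W)\in\{0,\dots,k\}$ be the largest size of a tower whose last hole is contained in $W$, with $r(W)=0$ if there is none. The function $r$ is order-preserving, and
\begin{equation}\label{eq:rank}
\text{if $W$ is a hole, then $r(W)\geq1$, and $r(W)\geq r(q\dn)+1$ for all $q\in W$.}
\end{equation}

Let $\Ff,\Gf:\PP\to\QQ$ be $1$-interleaved, and let $\tau_0\prec\dots\prec\tau_k$ be a schedule of duration $L$. By Rmk.~\ref{rem:scale} it suffices to construct a path of duration $L$ from $\Ff$ to $\Gf$. For $p\in\PP$ and $(a,b)\in S$ put
\[\Kf(p,(a,b)):=\Ff(\Omega_ap)\dn\cap\Gf(\Omega_bp)\dn .\]
This set belongs to $\Lambda(\QQ)$, since $\Ff(\Omega_{a+b+1}p)$ is a common upper bound. The map $\Kf$ is order-preserving in both arguments. It is principal at edge points, because
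\begin{equation}\label{eq:edge}
\Kf(p,(s,s+1))=\Ff(\Omega_sp)\dn\quad\text{and}\quad\Kf(p,(s+1,s))=\Gf(\Omega_sp)\dn .
\end{equation}
Let $j(p,t)$ be the least $j\in\{0,\dots,k\}$ such that $r(\Kf(p,\tau_j(t)))\leq j$. It exists because $j=k$ qualifies.

We claim that $W:=\Kf(p,\tau_j(t))$ is principal for $j=j(p,t)$. If $j=0$, this follows from (\ref{eq:rank}). If $j\geq1$, choose an edge point $e$ with $\tau_{j-1}(t)\leq e\leq\tau_j(t)$ and write $\Kf(p,e)=q\dn$. Then $q\in W$, and the minimality of $j$ gives $r(q\dn)\geq r(\Kf(p,\tau_{j-1}(t)))\geq j$. If $W$ were a hole, (\ref{eq:rank}) would give $r(W)\geq j+1$, contrary to the choice of $j$.

We may therefore define $\Hf_t(p)\in\QQ$ by $\Hf_t(p)\dn=\Kf(p,\tau_{j(p,t)}(t))$. By (\ref{eq:edge}), $\Hf_0=\Ff$ and $\Hf_L=\Gf$. Now suppose that $\Omega_{|s-t|}p\leq p'$. Since tracks are $1$-Lipschitz, $\Kf(p,\tau_i(s))\subset\Kf(p',\tau_i(t))$ for every $i$. Hence $j:=j(p,s)\leq j':=j(p',t)$, and
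\[\Hf_s(p)\dn=\Kf(p,\tau_j(s))\subset\Kf(p,\tau_{j'}(s))\subset\Kf(p',\tau_{j'}(t))=\Hf_t(p')\dn .\]
For $s=t$ this says that $\Hf_t$ is a poset map. For $p'=\Omega_{|s-t|}p$ it says that $\Hf_s\leq\Hf_t\Omega_{|s-t|}$.
\end{proof}

\paragraph{From paths to schedules.}
Next we build targets for which every path between the maps of Ex.~\ref{ex:test} produces an approximate schedule.

\begin{proposition}\label{prop:lower}
Let $k\geq1$ and $1\leq L<T_k$. There is a finite poset $\QQ$ with a least element such that $\dep(\QQ)\leq k$ and $\kappa(\QQ)\geq L$.
\end{proposition}

\begin{proof}
The set $\mathcal T$ of tracks of duration $L$ is compact in the uniform metric, by the Arzel\`a--Ascoli theorem. Write $\tau_j=(a_j,b_j)$. The continuous function
\[\Delta(\tau_0,\dots,\tau_k):=\max_{1\leq j\leq k}\ \max_{t\in[0,L]}\ \min\big\{a_{j-1}(t)+1-b_j(t),\ b_{j-1}(t)+1-a_j(t)\big\}\]
is positive on $\mathcal T^{k+1}$, because there is no $k$-schedule of duration $L$. So $\Delta>2\eps$ for some $\eps>0$. Partition $\mathcal T$ into finitely many classes of diameter at most $\eps$, say $N$ of them, and let $m:=2N$.

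\medskip\noindent\emph{Step 1: the target.}
Let $\Gamma$ be the poset of all subsets of $\{1,\dots,2m+1\}$ of size $m$ or $m+1$. Let $\QQ$ consist of a least element and copies $\Gamma_0,\dots,\Gamma_k$ of $\Gamma$, where all of $\Gamma_i$ lies below all of $\Gamma_j$ for $i<j$.

Two incomparable elements of $\QQ$ lie in the same $\Gamma_j$, and they have at most one common lower bound in $\Gamma_j$. If they have one, it is their meet. Otherwise their common lower bounds form the set of all elements below $\Gamma_j$, which is principal for $j=0$. So $\QQ$ has at most $k$ holes, and $\dep(\QQ)\leq k$.

Suppose that $(\Hf_t)$ is a path of duration $L$ from $\ev_0$ to $\ev_1$ in $[\PP_\QQ,\QQ]$. We will reach a contradiction. Since $\dint(\ev_0,\ev_1)\leq1$, this proves $\kappa(\QQ)\geq L$.

\medskip\noindent\emph{Step 2: every flag gives a track.}
A \emph{flag} is a pair $\phi=(x,x')$ with $x<x'$ in the same $\Gamma_j$. Let $\Sigma:=\{(\alpha,\beta)\in\R^2:|\alpha-\beta|\leq1\}$. For $(\alpha,\beta)\in\Sigma$, the set
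\[V(\alpha,\beta):=\{(s,0)\in\E_+:s\geq\alpha\}\cup\{(s,1)\in\E_+:s\geq\beta\}\]
is an upper set of $\E_+$. Let $\phi[\alpha,\beta]\in\PP_\QQ$ be equal to $x'$ on $V(\alpha,\beta)$ and to $x$ elsewhere. It lies between $\underline x$ and $\underline{x'}$, and no element of $\QQ$ lies strictly between $x$ and $x'$. So $\Hf_t(\phi[\alpha,\beta])\in\{x,x'\}$ by (\ref{eq:const}). Put
\[D_\phi(t):=\{(\alpha,\beta)\in\Sigma:\Hf_t(\phi[\alpha,\beta])=x'\} .\]
This is a lower set of $\Sigma$, and it contains $(0,0)$ by (\ref{eq:const}). We have $D_\phi(0)=\{\alpha\leq0\}$ and $D_\phi(L)=\{\beta\leq0\}$. Since $\Omega_\delta\phi[\alpha,\beta]=\phi[\alpha-\delta,\beta-\delta]$, we also have $D_\phi(s)-(\delta,\delta)\subset D_\phi(t)$ whenever $\delta>|s-t|$. Let $a_\phi(t)$ and $b_\phi(t)$ be the suprema of $\alpha$ and of $\beta$ over $D_\phi(t)$. The properties just listed show that $(a_\phi,b_\phi)$ is a track of duration $L$.

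\medskip\noindent\emph{Step 3: every hole gives an inequality.}
Let $\phi_1=(x,x_1)$ and $\phi_2=(x,x_2)$ be distinct flags in $\Gamma_{j-1}$ with the same lower element. Let $\psi_1=(y_1,y)$ and $\psi_2=(y_2,y)$ be distinct flags in $\Gamma_j$ with the same upper element. We claim that, for every $t$,
\begin{equation}\label{eq:gadget}
b_{\psi_1}(t)\geq a_{\phi_1}(t)+1\quad\text{or}\quad a_{\psi_2}(t)\geq b_{\phi_2}(t)+1 .
\end{equation}
Otherwise, choose $\alpha,\beta$ with $b_{\psi_1}(t)-1<\alpha<a_{\phi_1}(t)$ and $a_{\psi_2}(t)-1<\beta<b_{\phi_2}(t)$. Since the sets $D_\phi(t)$ are lower sets of $\Sigma$, we get
\begin{equation}\label{eq:passfail}
\begin{aligned}
\Hf_t(\phi_1[\alpha,\alpha-1])&=x_1,&\qquad\Hf_t(\psi_1[\alpha,\alpha+1])&=y_1,\\
\Hf_t(\phi_2[\beta-1,\beta])&=x_2,&\qquad\Hf_t(\psi_2[\beta+1,\beta])&=y_2 .
\end{aligned}
\end{equation}
Let $V_1:=V(\alpha,\alpha-1)$, $V_2:=V(\beta-1,\beta)$, $W_1:=V(\alpha,\alpha+1)$ and $W_2:=V(\beta+1,\beta)$. The points of $V_1$ of color $0$ lie in $W_1$, and the points of $V_2$ of color $1$ lie in $W_2$. Hence $V_1\cap V_2\subset W_1\cup W_2$, and we may define $p:\E_+\to\QQ$ by
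\[
p:=\begin{cases}
y&\text{on }W_1\cap W_2,\\
y_1&\text{on }W_2\setminus W_1,\\
y_2&\text{on }W_1\setminus W_2,\\
x_i&\text{on }V_i\setminus(W_1\cup W_2),\quad i=1,2,\\
x&\text{elsewhere.}
\end{cases}
\]
This is a poset map, because the four sets are upper sets. It lies above the two arguments of $\Hf_t$ in the left column of (\ref{eq:passfail}) and below the two in the right column. So $x_1,x_2\leq\Hf_t(p)\leq y_1,y_2$. But $x_1,x_2$ are distinct maximal elements of $\Gamma_{j-1}$ and $y_1,y_2$ are distinct minimal elements of $\Gamma_j$, so $\QQ$ has no such element. This proves (\ref{eq:gadget}).

\medskip\noindent\emph{Step 4: pigeonhole.}
The flags of $\Gamma_j$ are the edges of an $(m+1)$-regular bipartite graph on $|\Gamma|$ vertices, so there are more than $N|\Gamma|$ of them. Hence the tracks of at least $|\Gamma|$ flags lie in a single class of $\mathcal T$, and these flags contain a cycle. Let $\tau_j$ be the track of any flag on this cycle. The cycle contains two flags with the same lower element and two flags with the same upper element. The tracks of all these flags are within $\eps$ of $\tau_j$. Now (\ref{eq:gadget}) gives $\Delta(\tau_0,\dots,\tau_k)\leq2\eps$, a contradiction.
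\end{proof}

\subsection{Duration of an optimal schedule}\label{sec:duration}

It remains to estimate $T_k$. Under the substitution $(X,Y)=(a+t,b-t)$, tracks become monotone curves in a triangle of area about $L^2/2$. We will see that consecutive curves of a schedule enclose an area of at least $3$. Conversely, the following schedule fills almost all of the triangle with columns of width $3$.

\begin{proposition}\label{prop:construct}
$T_k\leq\lfloor\sqrt{6k}\rfloor+3$.
\end{proposition}

\begin{proof}
Let $L:=\lfloor\sqrt{6k}\rfloor+3$. For integers $2\leq c\leq L-2$ and $0\leq v\leq c-2$, put $z:=2t-c-v$ and
\begin{gather*}
A:=c-t+\med(0,z,3)=\med(c-t,\ t-v,\ c+3-t),\\
B:=c-t+\med(1,z,2)=\med(c+1-t,\ t-v,\ c+2-t),\\
\tau_{c,v}(t):=\big(\min\{t,\max\{1,A\}\},\ \min\{t+1,\max\{0,B\}\}\big).
\end{gather*}
The functions $A,B$ are $1$-Lipschitz and $|A-B|\leq1$. Also $\tau_{c,v}(0)=(0,1)$, and $\tau_{c,v}(t)=(1,0)$ for $t\geq c+2$. So $\tau_{c,v}$ is a track of duration $L$. So is $\tau_*(t):=(\min\{t,1\},\max\{0,1-t\})$. We verify three relations. In each of them, unprimed letters refer to the left track and primed letters to the right one.

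\emph{(a) $\tau_{c,v}\prec\tau_{c,v-1}$ for $v\geq1$.} Here $z'=z+1$. If $z\leq1$, then $B'=A+1$ and $A=\max\{c-t,t-v\}\geq(c-v)/2\geq1$. Hence $b'=\min\{t+1,A+1\}=a+1$. If $z\geq1$, then $A'=B+1$ and $t\geq(c+v+1)/2$. The latter gives $t\geq1$ and $A'\leq\max\{c-t,t-v+1\}\leq t$. Hence $a'=\max\{0,B\}+1\geq b+1$.

\emph{(b) $\tau_{c,v}\prec\tau_{c+3,v'}$ for all $v,v'$.} If $t\leq c+2$, then $a\leq\min\{t,c+3-t\}$ and $b'\geq\min\{t+1,c+4-t\}\geq a+1$. If $t\geq c+2$, then $b=0$ and $a'\geq1$.

\emph{(c) $\tau_*\prec\tau_{c,v}$.} If $t\leq1$, then $b'=t+1=a+1$. If $t\geq1$, then $b=0$ and $a'\geq1$.

List $\tau_*$ first. Then list the tracks $\tau_{c,v}$ with $c\in\{L-2,L-5,\dots\}$, by increasing $c$ and, for fixed $c$, by decreasing $v$. By (a)--(c) this is a schedule. Write $L=3n+\rho$ with $\rho\in\{0,1,2\}$. The number of tracks after $\tau_*$ is
\[\sum_{i=1}^n(L-3i)=\frac{L(L-3)+\rho(3-\rho)}{6}\geq\frac{L(L-3)}6\geq k ,\]
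where the last step uses $6k\leq(L-2)^2-1\leq L(L-3)$.
\end{proof}

For a track $\tau=(a,b)$, let $X:=a+t$, $Y:=b-t$ and $\mathcal A(\tau):=\int_0^LY\dot X\,dt$. Dots denote derivatives in $t$, which exist almost everywhere.

\begin{lemma}[Area lemma]\label{lem:area}
If $\tau\prec\tau'$, then $\mathcal A(\tau')-\mathcal A(\tau)\geq3$.
\end{lemma}

\begin{proof}
Write $\tau=(a,b)$ and $\tau'=(a',b')$, and put
\[f:=a'-a,\qquad g:=b'-b,\qquad w:=b-a,\qquad w':=b'-a' .\]
Then $f,g\geq0$ and $|w|,|w'|\leq1$. Both $f$ and $g$ vanish at $0$ and at $L$. Integration by parts gives $\mathcal A(\tau')-\mathcal A(\tau)=\int_0^LJ\,dt$, where
\[J:=f\xi+g\eta,\qquad\xi:=1-\tfrac12(\dot b+\dot b')\in[0,2],\qquad\eta:=1+\tfrac12(\dot a+\dot a')\in[0,2].\]
Expanding $\frac{d}{dt}(fg)$ gives two further expressions:
\begin{equation}\label{eq:J}
J=f(1-\dot b')+g(1+\dot a)+\tfrac12\tfrac{d}{dt}(fg)=f(1-\dot b)+g(1+\dot a')-\tfrac12\tfrac{d}{dt}(fg).
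\end{equation}
We construct a Lipschitz function $\Phi$ with $\Phi(0)=0$, $\Phi(L)=3$ and $\dot\Phi\leq J$ almost everywhere.

The closed sets $C_0:=\{t:b'\geq a+1\}$ and $C_1:=\{t:a'\geq b+1\}$ cover $[0,L]$, and
\begin{equation}\label{eq:C}
g\geq1-w,\ \ f\geq1-w'\ \text{ on }C_0;\qquad f\geq1+w,\ \ g\geq1+w'\ \text{ on }C_1 .
\end{equation}
Define
\begin{align*}
\Phi_0&:=\tfrac12\big[(1-w)^2+(1-w')^2+fg\big],\\
\Phi_1&:=3-\tfrac12\big[(1+w)^2+(1+w')^2+fg\big],\\
\Theta&:=\tfrac12(3-w-w').
\end{align*}
These functions have the following properties, where statements about derivatives hold almost everywhere.

\emph{(a) $\dot\Phi_0\leq J$ on $C_0$, and $\dot\Phi_1\leq J$ on $C_1$.} For the first, combine $-\dot w\leq1+\dot a$ and $-\dot w'\leq1-\dot b'$ with (\ref{eq:C}) and the first expression in (\ref{eq:J}). For the second, combine $-\dot w\leq1-\dot b$ and $-\dot w'\leq1+\dot a'$ with (\ref{eq:C}) and the second expression.

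\emph{(b) $\dot\Theta\leq J$ wherever $f+g\geq1$.} Indeed, $\dot\Theta=\xi+\eta-2\leq\min\{\xi,\eta\}\leq J$ there.

\emph{(c) Wherever $f+g\leq1$, we have $\Phi_0\leq\Theta$ on $C_0$ and $\Theta\leq\Phi_1$ on $C_1$.} By (\ref{eq:C}), $\Phi_0\leq\frac12(f+g)^2\leq\frac12$ in the first case and $\Phi_1\geq\frac52$ in the second. On the other hand, $\frac12\leq\Theta\leq\frac52$ always.

\emph{(d) $\Phi_1\leq\Theta\leq\Phi_0$ on $C_0\cap C_1$.} There $fg\geq(1+w)(1+w')$ and $fg\geq(1-w)(1-w')$. These inequalities show that $\Phi_0-\Theta$ and $\Theta-\Phi_1$, respectively, are at least $\frac12(w^2+ww'+w'^2)\geq0$.

Let $\Phi:=\min\{\Phi_0,\Theta\}$ on $C_0$ and $\Phi:=\max\{\Phi_1,\Theta\}$ on $C_1$. By (d) the two definitions agree on $C_0\cap C_1$. Any interval that meets both $C_0$ and $C_1$ meets $C_0\cap C_1$, so $\Phi$ is Lipschitz. We have $\Phi(0)=0$ and $\Phi(L)=3$. By (c), the interval $[0,L]$ is covered by the three sets
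\[C_0\cap\{\Phi=\Phi_0\},\qquad C_1\cap\{\Phi=\Phi_1\},\qquad\{f+g\geq1\}\cap\{\Phi=\Theta\}.\]
Lipschitz functions that agree on a measurable set have the same derivative almost everywhere on it. So (a) and (b) give $\dot\Phi\leq J$ almost everywhere, and $\int_0^LJ\,dt\geq3$.
\end{proof}

\begin{proposition}\label{prop:area}
$T_k\geq\sqrt{6k+1}-2$.
\end{proposition}

\begin{proof}
Along a track of duration $L$, the function $X$ is nondecreasing and runs from $0$ to $L+1$, while $-X\leq Y\leq1$. Hence $-\frac12(L+1)^2\leq\mathcal A(\tau)\leq L+1$. If a $k$-schedule of duration $L$ exists, Lem.~\ref{lem:area} gives $3k\leq L+1+\frac12(L+1)^2$, that is, $6k+1\leq(L+2)^2$.
\end{proof}

This completes the proof of Thm.~\ref{thm:main}.

\section{Maps indexed by $\R^n$}\label{sec:euclid}

The lower bounds of Sec.~\ref{sec:main} use the indexing poset $\PP_\QQ$, which is tailored to the target. We now fix the indexing poset to be $\R^n$. The criterion for distortion $1$ does not depend on $n$ (Sec.~\ref{sec:interp}). The worst-case distortion, however, is bounded for $n=1$ (Sec.~\ref{sec:one}) and unbounded for $n\geq2$ (Sec.~\ref{sec:two}).

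\subsection{Intrinsic distances and Riesz interpolation}\label{sec:interp}

A poset has the \textbf{Riesz interpolation property} if, whenever $a,b\leq c,d$, there is an element $e$ with $a,b\leq e\leq c,d$. By induction, one can then interpolate between any two nonempty finite sets, provided that each element of the first lies below each element of the second. An \textbf{interval} of $\QQ$ is a nonempty set of the form $[z,z']=\{q:z\leq q\leq z'\}$.

\begin{theorem}\label{thm:Rn}
Let $n\geq1$. If every interval of $\QQ$ has the Riesz interpolation property, then $\kappa(\R^n,\QQ)=1$. Otherwise $\kappa(\R^n,\QQ)\geq2$. For finite $\QQ$, the distance $\dint$ is geodesic on $[\R^n,\QQ]$ if and only if every interval of $\QQ$ is a lattice.
\end{theorem}

\begin{proof}
Suppose that $z\leq a,b\leq c,d\leq z'$ and that no element lies between $a,b$ and $c,d$. Let $\Ff(x)$ be $z,a,c,z'$ for $x_1$ in $(-\infty,-1)$, $[-1,0)$, $[0,1)$, $[1,\infty)$, respectively. Define $\Gf$ in the same way from $z,b,d,z'$. These maps are $1$-interleaved. If $\dhat(\Ff,\Gf)<2$, then some $\Hf$ is $\eps$-interleaved with both for some $0<\eps<1$. This gives $a,b\leq\Hf(0)\leq c,d$, a contradiction.

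Now assume that all intervals have the interpolation property, and let $\Ff,\Gf$ be $1$-interleaved. Fix an integer $N\geq1$, and let $\lfloor x\rfloor_N$ denote coordinatewise rounding down to $\frac1N\Z^n$. Let $C$ be the countable poset of pairs $(y,y')$ of points of $\frac1N\Z^n$ with $\|y-y'\|_\infty\leq1$, under the product order. We construct a poset map $\Kf:C\to\QQ$ with
\begin{equation}\label{eq:squeeze}
\Ff(y),\ \Gf(y')\ \leq\ \Kf(y,y')\ \leq\ \Ff(y'+\one),\ \Gf(y+\one).
\end{equation}
Enumerate $C$ and choose the values one at a time. Each new value is subject to finitely many lower and upper bounds, namely those in (\ref{eq:squeeze}) and the earlier values at comparable points. Each lower bound is below each upper bound, by the interleaving and the induction hypothesis. All of the bounds lie in $[\Ff(-M\one),\Ff(M\one)]$ for large $M$. So an admissible value exists.

The maps $x\mapsto\Kf(\lfloor x-t\one\rfloor_N,\lfloor x-(1-t)\one\rfloor_N)$, $t\in[0,1]$, form a path of duration $1$. By (\ref{eq:squeeze}) it runs from $\Ff(\lfloor\cdot\rfloor_N)$ to $\Gf(\lfloor\cdot\rfloor_N)$. The maps $x\mapsto\Ff(\lfloor x\rfloor_N\vee(x-t\one))$, $t\in[0,1/N]$, form a path from $\Ff$ to $\Ff(\lfloor\cdot\rfloor_N)$, and similarly for $\Gf$. Hence $\dhat(\Ff,\Gf)\leq1+2/N$ for all $N$, and $\kappa(\R^n,\QQ)=1$.

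Finally, let $\QQ$ be finite. A finite interval has the interpolation property exactly when it is a lattice. Two maps $\R^n\to\QQ$ at finite distance take all their values in one interval. If that interval is a lattice, Thm.~\ref{thm:criterion} provides a geodesic.
\end{proof}

\subsection{One parameter}\label{sec:one}

In this subsection the target may be any category $\C$, and $\dint$ is the usual interleaving distance between functors $\R\to\C$. Two functors $M,N$ are $1$-interleaved exactly when there is a functor $K:\E\to\C$ with $M=K\iota_0$ and $N=K\iota_1$, where $\iota_c(x):=(x,c)$; see \cite{BdSN,CdSGO}. Composition with $K$ preserves $\eps$-interleavings.

\begin{theorem}\label{thm:one}
For every category $\C$, we have $\dhat\leq3\,\dint$ on functors $\R\to\C$. The constant is optimal, since $\kappa(\R,\E)=3$.
\end{theorem}

\begin{proof}
For the upper bound it suffices to give a path $(\varphi_t)$ of duration $3$ from $\iota_0$ to $\iota_1$ in $[\R,\E]$. For $c\in\{0,1\}$, let $\nu_c(x)$ be the integer of parity $c$ with $\nu_c(x)-1\leq x<\nu_c(x)+1$. For $u\in[0,1]$ put
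\[\varphi_u(x):=\big(\med(x-u,\nu_0(x),x+u),0\big),\qquad\varphi_{3-u}(x):=\big(\med(x-u,\nu_1(x),x+u),1\big).\]
The median is monotone in each argument. So these are paths of duration $1$, from $\iota_0$ to $(\nu_0,0)$ and from $(\nu_1,1)$ to $\iota_1$.

For the middle part, note that the points $\zeta_n:=(n,n\bmod2)$, $n\in\Z$, form an increasing chain in $\E$. Let $\theta_n(u):=n-u$ for odd $n$ and $\theta_n(u):=n-1+u$ for even $n$. Put $\varphi_{1+u}(x):=\zeta_n$, where $n$ is the largest integer with $\theta_n(u)\leq x$. Each $\theta_n$ is $1$-Lipschitz, so this is a path of duration $1$. It runs from $(\nu_0,0)$ to $(\nu_1,1)$.

For the lower bound, suppose that $(\Hf_t)$ is a path of duration $L\in[2,3)$ from $\iota_0$ to $\iota_1$. If $t<\delta<1$, then $(x-\delta,0)\leq\Hf_t(x)\leq(x+\delta,0)$, which forces $\Hf_t(x)$ to have color $0$. Likewise $\Hf_t(x)$ has color $1$ for $t>L-1$. Choose times $t_0<1$ and $t_1>L-1$ and a number $\lambda$ with $t_1-t_0<\lambda<1$. In the chain
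\[\Hf_{t_0}(0)\leq\Hf_{t_1}(\lambda)\leq\Hf_{t_0}(2\lambda)\leq\Hf_{t_1}(3\lambda)\leq\cdots\]
the color changes at every step, so the first coordinate grows by at least $1$ at every step. But the first coordinate of $\Hf_{t_0}(2n\lambda)$ is at most $2n\lambda+1$. This is impossible for large $n$.
\end{proof}

\subsection{Two or more parameters}\label{sec:two}

With a second parameter, the alternation of colors used in the path above becomes an obstruction, because it can also be detected along lines parallel to the axes.

\begin{theorem}\label{thm:two}
Let $n\geq2$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For every even $h\geq2$, there is a finite poset $\QQ$ of height $h$ with $\kappa(\R^n,\QQ)\geq\frac18\sqrt h-\frac12$.
\item There are a countable poset $\QQ$ and two maps in $[\R^n,\QQ]$ at finite distance that are not joined by any continuous curve.
\end{enumerate}
\end{theorem}

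By Thm.~\ref{thm:main} and Rmk.~\ref{rem:height}, the worst distortion on $\R^n$ therefore has order exactly $\sqrt k$ over targets of hole depth at most $k$, and order exactly $\sqrt h$ over targets of height at most $h$.

Let $\QQ_\infty:=\Z^2\times\{0,1\}$, with $(z,c)\leq(z',c')$ if and only if $z+|c-c'|\one\leq z'$. We again call $c$ the color. Define $\Ff_c:\R^2\to\QQ_\infty$ by $\Ff_c(x):=(\lfloor x/2\rfloor,c)$. For an integer $N\geq1$, let $\QQ_N$ be the subposet $\{0,\dots,N-1\}^2\times\{0,1\}$ with a least element $\bot$ and a greatest element $\top$ added. Its height is $2N$. Define $\Ff_c:\R^2\to\QQ_N$ by the same formula on $[0,2N)^2$, by $\top$ on the rest of $[0,\infty)^2$, and by $\bot$ elsewhere. In all cases $\Ff_0$ and $\Ff_1$ are $2$-interleaved poset maps.

\begin{lemma}\label{lem:grid}
Let $N\leq\infty$ and $m\geq1$. Suppose that $\Ff_0=\Hf_0,\Hf_1,\dots,\Hf_m=\Ff_1$ is a sequence in $[\R^2,\QQ_N]$ whose consecutive terms are $1$-interleaved. Then $N\leq7m^2$.
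\end{lemma}

\begin{proof}
Suppose that $N>7m^2$, and put $M:=6m^2$. We only consider integer points $x\in[m,m+2M]^2$. For these,
\[(\lfloor(x-m\one)/2\rfloor,0)=\Ff_0(x-m\one)\leq\Hf_i(x)\leq\Ff_0(x+m\one)=(\lfloor(x+m\one)/2\rfloor,0),\]
so $\Hf_i(x)$ has a color $c_i(x)$. Note that $c_0\equiv0$ and $c_m\equiv1$. Along a chain in $\QQ_\infty$, each change of color raises both coordinates by at least $1$. The displayed bounds therefore imply two facts.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Each $c_i$ changes at most $m$ times along any row or column.
\item Along a chain from $\Hf_i(x)$ to $\Hf_{i'}(x+M\one)$, the color changes at most $m+M/2$ times.
\end{enumerate}

Fix a diagonal $x^j:=(m+\ell,m)+j\one$, $0\leq j\leq M$, where $0\leq\ell<M$. We claim that there are at least $M/2-2m$ pairs $(i,j)$ with $j<M$ and $c_i(x^j)\neq c_i(x^{j+1})$. Define a walk by $i_0:=0$, $\gamma_j:=c_{i_j}(x^j)$ and $i_{j+1}:=i_j+1-2\gamma_j$. It moves up on color $0$ and down on color $1$, so it stays in $\{0,\dots,m\}$. The values $\Hf_{i_j}(x^j)$ form a chain. By (b), at most $m+M/2$ indices $j$ have $\gamma_j\neq\gamma_{j-1}$. At most $m+1$ indices are first visits to a level. So at least $M/2-2m$ of the indices $0\leq j\leq M$ are return visits with $\gamma_j=\gamma_{j-1}$.

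For such a $j$, let $j'<j$ be the preceding visit to the level $i=i_j$. The walk leaves this level and returns to it by steps in opposite directions. Hence $\gamma_{j'}\neq\gamma_{j-1}=\gamma_j$, and $c_i$ changes somewhere between $x^{j'}$ and $x^j$. For a fixed level these segments do not overlap, which proves the claim.

Summing over $\ell$, we find at least $M(M/2-2m)$ changes of color along diagonal steps, all with $0<i<m$. Replace each diagonal step by a horizontal edge followed by a vertical edge. Different steps use different edges, and all the edges lie in $M$ rows and at most $2M$ columns. By (a),
\[M(M/2-2m)\leq(m-1)\cdot3M\cdot m .\]
Thus $M\leq6m^2-2m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:two}]
First let $n=2$. For (i), take $\QQ=\QQ_N$ with $N=h/2$. By Cor.~\ref{cor:height}, $\dhat(\Ff_0,\Ff_1)$ is finite. Let $m$ be the least integer that exceeds it. Sampling a path of duration less than $m$ at equal time steps gives a sequence as in Lem.~\ref{lem:grid}. Hence $\dhat(\Ff_0,\Ff_1)\geq\sqrt{N/7}-1$. Since $\dint(\Ff_0,\Ff_1)\leq2$, we get $\kappa(\R^2,\QQ)\geq\sqrt{h/56}-\frac12\geq\frac18\sqrt h-\frac12$.

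For (ii), take $\QQ=\QQ_\infty$. A continuous curve from $\Ff_0$ to $\Ff_1$ would be uniformly continuous. It would then give a sequence as in Lem.~\ref{lem:grid}, which is impossible for $N=\infty$.

For $n>2$, compose $\Ff_0$ and $\Ff_1$ with the projection to the first two coordinates. Any path or curve between the resulting maps restricts to one between $\Ff_0$ and $\Ff_1$ along the flow-preserving poset map $(x_1,x_2)\mapsto(x_1,x_2,\dots,x_2)$.
\end{proof}

\section{Discussions}\label{sec:disc}

We close with the questions that our results leave open.

\medskip
\noindent\emph{(1) What is the exact value of $T_k$?} Thm.~\ref{thm:main} identifies the optimal distortion with $T_k$ and places it in an interval of length less than $5$. We have found its exact value only for $k\leq1$.

\medskip
\noindent\emph{(2) What are the leading constants for height, and for $\R^n$?} The constant $\sqrt6$ is sharp for hole depth when all flows are allowed. For targets of bounded height, and for the indexing poset $\R^n$ with $n\geq2$, we have determined the order of growth but not the leading constant.

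\medskip
\noindent\emph{(3) Which infinite targets give geodesics on $\R^n$?} Thm.~\ref{thm:Rn} decides for every $\QQ$ whether $\dint$ is intrinsic on $[\R^n,\QQ]$. It decides whether shortest paths exist only when $\QQ$ is finite.

\end{document}
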